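\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{\textsf{Theorem}}[section]
\newtheorem{lemma}{\textsf{Lemma}}[section]
\newtheorem{rem}{\textsf{Remark}}
\newtheorem{defin}{\textsf{Definition}}
\newtheorem{cor}{Corollary}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title{The sharp condition on the drift in the strong maximum principle
for operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider divergence type operators whose leading coefficients are only measurable, with
spectrum in $[\nu,\nu^{-1}]$, and whose drift satisfies a Morrey condition with exponent
$\alpha<2$. In every dimension $n\ge2$, the strong maximum principle and the Harnack inequality
hold for all such operators if and only if $\alpha>2/(1+\nu)$ and the Morrey modulus satisfies
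the Dini condition. We also find the optimal endpoint class, a Lorentz version of the Kato class.
Beyond it there are compactly supported solutions and unbounded solutions. In particular, for
drifts from the Kato class $K_{n,1}$ the maximum principle fails even when the leading
coefficients are continuous. A comparison theorem for nonlinear operators follows.
\end{abstract}

\section{Introduction}

In a domain $\Omega\subset\mathbb R^n$, $n\ge2$, we study the operator
\begin{equation}\label{L}
{\cal L}u:=-\dv(A(x)\nabla u)+b(x)\cdot\nabla u .
\end{equation}
The matrix $A$ is measurable and symmetric, and for some $\nu\in(0,1)$
\begin{equation}\label{ell}
\nu|\xi|^2\le A(x)\xi\cdot\xi\le\nu^{-1}|\xi|^2,\qquad x\in\Omega,\ \xi\in\mathbb R^n.
\end{equation}
The drift $b$ is extended by zero outside $\Omega$. We call $u\in W^{1,2}_{\rm loc}(\Omega)$ a
supersolution (a solution) if $b\cdot\nabla u\in L^1_{\rm loc}(\Omega)$ and ${\cal L}u\ge0$
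(respectively, ${\cal L}u=0$) in the sense of distributions. The {\it strong maximum principle}
holds for ${\cal L}$ if every non-negative supersolution either vanishes identically or is locally
bounded away from zero.

For measurable $A$, the size conditions on $b$ under which this principle has been proved require,
to our knowledge, that $|b|\in L^2_{\rm loc}$. Less integrable drifts have been treated at the
price of some regularity of $A$. We ask what is true when no regularity is assumed and
\begin{equation}\label{morrey}
\sup_x\ r\Big(\frac1{|B_r|}\int\limits_{B_r(x)}|b|^\alpha\,dy\Big)^{1/\alpha}\le\sigma(r),
\qquad 0<r\le1,
\end{equation}
with $\alpha<2$. The answer involves the exponents
$$
\alpha_\nu=\frac2{1+\nu},\qquad q=\alpha_\nu'=\frac2{1-\nu},
$$
which do not depend on the dimension.

\begin{theorem}\label{T1}
Let $n\ge2$, $0<\nu<1$ and $1\le\alpha<2$. Let $\sigma$ be positive and non-decreasing on $(0,1]$,
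and let $\sigma(t)/t$ be non-increasing and unbounded. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] The strong maximum principle holds in every domain for every operator (\ref{L})
subject to (\ref{ell}) and (\ref{morrey}).
\item[\rm(ii)] For every such operator, non-negative solutions satisfy the Harnack inequality in
all sufficiently small balls.
\item[\rm(iii)] $\displaystyle\alpha>\frac2{1+\nu}$ \ and \
$\displaystyle\int_0^1\frac{\sigma(t)}t\,dt<\infty$.
\end{enumerate}
\end{theorem}
If $\sigma(t)/t$ is bounded then so is $b$, and this case is classical.

Let us recall the earlier results; a detailed history can be found in the survey \cite{AN22}.
The Kato class $K_{n,\gamma}$ consists of the functions $f$ for which
$\sup_x\int_{B_r(x)}|f(y)|\,|x-y|^{\gamma-n}dy\to0$ as $r\to0$. For measurable $A$ the Harnack
inequality is known if $|b|\in L^p$ with $p>n$ \cite{Tru}, and, for $n\ge3$, if $|b|\in L^n$
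\cite{NU} or $|b|^2\in K_{n,2}$ \cite{Kur}. The Nash class of \cite{KS} also lies in
$L^2_{\rm loc}$. A sign condition on $\dv b$ allows worse drifts \cite{NU}, but we impose no
structure on $b$. The condition $|b|\in K_{n,1}$ is sufficient when $A$ is H\"older continuous
\cite{Zh} or Dini continuous \cite{AN19}.

The closest result is due to Kozlov and Nazarov \cite{KN}. They proved the strong maximum principle
for supersolutions in $W^{1,p}$, $p>n$, assuming that $A\in VMO$ and that (\ref{morrey}) holds with
some $\alpha>1$ and a Dini function $\sigma$. Theorem \ref{T1} shows that the $VMO$ assumption can
be dropped if $\alpha>\alpha_\nu$. Theorem \ref{T3} below shows that for $\alpha<\alpha_\nu$ it
cannot be dropped even for $C^1$ solutions.

Theorem \ref{T1} is deduced from two more precise statements. To formulate them, denote by
$$
b^*_{x,r}(s)=\inf\big\{t\ge0:\ |\{y\in B_r(x):|b(y)|>t\}|\le s|B_r|\big\},\qquad 0<s<1,
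$$
the decreasing rearrangement of $|b|$ with respect to the normalized measure on $B_r(x)$.

\begin{defin}
Put
$$
[b]_{x,r}=\int\limits_0^1s^{-\frac{1-\nu}2}\,b^*_{x,r}(s)\,ds,\qquad
\varkappa(r)=\sup_x\int\limits_0^r[b]_{x,t}\,dt .
$$
We write $b\in K^\nu_{n,1}$ if $\varkappa(r)\to0$ as $r\to0$.
\end{defin}
Thus $[b]_{x,r}$ is the normalized norm of $b$ in the Lorentz space $L^{\alpha_\nu,1}(B_r(x))$. For
$\nu=1$ it is the mean value of $|b|$, and $K^1_{n,1}$ is exactly the Kato class $K_{n,1}$.

\begin{theorem}\label{T2}
Let $n\ge2$ and let (\ref{ell}) hold. There are positive constants $\delta$ and $C$, depending only
on $n$ and $\nu$, with the following property. If $B_{2R}\subset\Omega$ and
$\varkappa(4R)\le\delta$, then every non-negative supersolution in $B_{2R}$ satisfies
\begin{equation}\label{wH}
\frac1{|B_R|}\int\limits_{B_R}u\,dx\le C\inf_{B_R}u .
\end{equation}
Every solution in $B_{2R}$ is locally H\"older continuous, and $\sup_{B_R}u\le C\inf_{B_R}u$ if it
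is non-negative. In particular, the strong maximum principle holds if $b\in K^\nu_{n,1}$.
\end{theorem}

\begin{theorem}\label{T3}
Let $n\ge2$. Let $\Theta\ge0$ and $\omega>0$ be non-increasing functions on $(0,1]$ such that
\begin{equation}\label{div}
\int\limits_0^1s^{-\frac{1-\nu}2}\,\Theta(s)\,ds=\infty,\qquad \lim_{r\to0}\omega(r)=\infty .
\end{equation}
Then there is an operator (\ref{L}) in $\mathbb R^n$ which satisfies (\ref{ell}) and
\begin{equation}\label{maj}
b^*_{x,r}(s)\le\max\{\Theta(s),\omega(r)\},\qquad x\in\mathbb R^n,\ 0<r\le1,\ 0<s<1,
\end{equation}
and has a continuous solution $u\ge0$, $u\not\equiv0$, with compact support. Moreover:
\begin{enumerate}
\item[\rm(a)] if $\Theta(s)\ge cs^{-1/\beta}$ for some $\beta\in(1,\alpha_\nu)$ and $c>0$, one can
take $u\in C^1(\mathbb R^n)$;
\item[\rm(b)] if $\Theta(s)\ge c_\beta s^{-1/\beta}$ with $c_\beta>0$ for every $\beta>1$, one can
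take $u\in C^1(\mathbb R^n)$ and $A\in C(\mathbb R^n)$.
\end{enumerate}
There is also an operator satisfying (\ref{ell}) and (\ref{maj}) which has a solution in a ball that
is not locally bounded.
\end{theorem}

\begin{rem}
Replace the $L^\alpha$ mean in (\ref{morrey}) by $\|b^*_{x,r}\|_X$, where $X$ is a rearrangement
invariant Banach function space on $(0,1)$, and let $\sigma$ be a Dini function as in Theorem
\ref{T1}. By Theorems \ref{T2} and \ref{T3}, the resulting condition guarantees the strong maximum
principle if and only if $X\subset L^{\alpha_\nu,1}$. Indeed, such an inclusion is automatically
continuous, and if it fails then $X$ contains a function $\Theta$ satisfying (\ref{div}).
\end{rem}

Taking $\Theta(s)=s^{-1}\log^{-2}(e^2/s)$ and $\omega(r)=r^{-1/2}$ in (b), we see that the theorem
of \cite{KN} is false for $\alpha=1$, and that the results of \cite{Zh,AN19} do not extend to
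continuous coefficients.

\begin{cor}
For every $n\ge2$ there is a uniformly elliptic operator (\ref{L}) with continuous $A$ and with
$|b|\in K_{n,1}$ which has a non-trivial, non-negative, compactly supported solution of class $C^1$.
\end{cor}

For $\alpha=\alpha_\nu$, and also when only the Dini condition fails, our counterexamples are
continuous solutions of finite energy; we do not claim that they belong to $C^1$.

The proof of Theorem \ref{T2} perturbs the Green function, as in \cite{Zh} and \cite{KN}. The
argument of \cite{KN} needs gradient estimates with an exponent greater than $n$. We avoid this by
using the sharp form of the Meyers estimate on all scales near both poles. In the plane this sharp
estimate goes back to Astala \cite{Ast} and Leonetti and Nesi \cite{LN}. Its extension to all
dimensions is announced in \cite{Ag}, where Iwaniec's conjecture on the Beurling--Ahlfors transform
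is proved. We need a weak type endpoint version in $\mathbb R^n$, so we include a short proof, based
on the obstacle method of \cite{OSS}; no novelty is claimed for this estimate.

For Theorem \ref{T3} we show that {\it every} smooth function $U$ without critical points is close
to a solution. We insert small copies of Meyers' example \cite{Mey} which do not disturb the field
around them, and move the source $\Delta U$ to the places where the gradient has become large. There
it can be balanced by a drift which is small in the mean.

Below, ${\cal L}_0u=-\dv(A\nabla u)$ and $k=(1-\nu)/(1+\nu)$. Suprema and infima are essential
ones, and $\chi_{\cal E}$ is the indicator of a set ${\cal E}$.

\section{Strong maximum principle for operators with measurable coefficients}

In this section the constants depend only on $n$ and $\nu$, unless other parameters are indicated.

\subsection{The gradient estimate}

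Let $P$ be the orthogonal projection of $L^2(\mathbb R^n;\mathbb R^n)$ onto gradient fields. The
operator $S=2P-I$ is an isometry, and $S\Delta v=2\nabla\dv v-\Delta v$ for vector fields
$v\in W^{2,2}$. The next inequality involves the function of Burkholder and \v Sver\'ak; for $n=2$
see \cite{BM} and \cite{Ag}.

\begin{lemma}\label{LSv}
If $g\in L^2(\mathbb R^n;\mathbb R^n)$, $f=Sg$ and $\lambda>0$, then
\begin{equation}\label{Sv}
\int(|g|+|f|-\lambda)_+\,(|g|-|f|-\lambda)\,dx\le0 .
\end{equation}
\end{lemma}

{\bf Proof.} We minimize
$$
\tfrac12\|\nabla v\|_2^2+\lambda\|v\|_1-\int g\cdot v\,dx
$$
over vector fields $v\in W^{1,2}\cap L^1$. By the Nash inequality,
$\|v\|_2\le C(\|\nabla v\|_2^2+\|v\|_1)^{\frac{n+4}{2n+4}}$. Hence the functional is coercive and
has a minimizer $v$. Compare $v$ with $e^{t\Delta}v$, whose $L^1$ norm is not larger. With
$m_t=(1-e^{-t|\xi|^2})/t$ we get
$$
\int|\xi|^2m_{2t}|\widehat v|^2d\xi\le{\rm Re}\int m_t\,\widehat v\cdot\overline{\widehat g}\,d\xi .
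$$
Since $m_t^2\le2|\xi|^2m_{2t}$, this gives $\|m_t\widehat v\|_2\le2\|\widehat g\|_2$. Letting
$t\to0$ we find that $v\in W^{2,2}$ and $\|\Delta v\|_2^2\le-\int\Delta v\cdot g\,dx$.

Put $V=\{v\ne0\}$. The second derivatives of $v$ vanish a.e.\ outside $V$, and so does $S\Delta v$.
Therefore
$$
\|\Delta v\|_2^2\le-\int S\Delta v\cdot f\,dx\le\|\Delta v\|_2\|f\|_{L^2(V)},
$$
that is, $\|\Delta v\|_2\le\|f\|_{L^2(V)}$.

Let $w=g+\Delta v$. The variations $v+t\varphi$ give $|w|\le\lambda$, and the variations $(1+t)v$
give $\int w\cdot v\,dx=\lambda\|v\|_1$. Thus $|w|=\lambda$ a.e.\ in $V$. Outside $V$ we have
$|g|=|w|\le\lambda$, and the integrand in (\ref{Sv}) is non-positive. In $V$ it does not exceed
$(|g|-\lambda)^2-|f|^2\le|\Delta v|^2-|f|^2$. This proves (\ref{Sv}).\hfill$\square$

\begin{lemma}\label{Lglob}
Let (\ref{ell}) hold in $\mathbb R^n$, and let $2<s\le q$, $s<\bar s<\infty$. Suppose that
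$E\in L^2$ is a gradient field, $J\in L^2$ is divergence free, and $e=J-AE\in L^{\bar s}$. Then
$$
\sup_{\lambda>0}\lambda\,|\{|E|>\lambda\}|^{1/s}\le C(s,\bar s)\,(\|e\|_2+\|e\|_{\bar s}).
$$
\end{lemma}

{\bf Proof.} Decreasing $\nu$, we may assume that $s=q$. We may also assume that
$\|e\|_2+\|e\|_{\bar s}\le1$. Put $g=E+J$, $f=E-J=Sg$ and $H=|f|+|g|\ge|E|$. By (\ref{ell}),
$|(I-A)\xi|\le k|(I+A)\xi|$. Hence $|f|\le k|g|+2|e|$, and $|g|-|f|\ge\nu H-4|e|$.

The function $Y(t)=\int(H-t)_+^2dx$ is bounded and continuously differentiable for $t>0$. By
(\ref{Sv}),
$$
\nu Y(t)+\frac{1-\nu}2\,tY'(t)\le4\int|e|(H-t)_+dx .
$$
Since $q\nu=q-2$, this means that
\begin{equation}\label{ode}
\big(t^{q-2}Y(t)\big)'\le4q\,t^{q-3}\int|e|(H-t)_+dx .
\end{equation}
Fix $t_0$ and let $N=\sup_{t\le t_0}t^{q-2}Y(t)<\infty$. For $t\le t_0$ we have
\begin{equation}\label{lev}
|\{H>t\}|\le4t^{-2}Y(t/2)\le2^qNt^{-q}.
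\end{equation}
By the H\"older inequality, the integral in (\ref{ode}) is at most
$Y(t)^{1/2}\min\{1,|\{H>t\}|^{\frac12-\frac1{\bar s}}\}$. Integration of (\ref{ode}) now gives
$$
N\le CN^{1/2}\int\limits_0^\infty t^{\frac q2-2}
\min\big\{1,(Nt^{-q})^{\frac12-\frac1{\bar s}}\big\}\,dt=C'N^{1-\frac1q};
$$
the integral converges because $2<q<\bar s$. So $N$ is bounded independently of $t_0$, and
(\ref{lev}) completes the proof.\hfill$\square$

\begin{theorem}\label{Tloc}
Let $h\in W^{1,2}_{\rm loc}$ satisfy ${\cal L}_0h=0$ in $B_{2r}(x)$. Then
$\|\nabla h\|_{L^{q,\infty}(B_r(x))}\le Cr^{\frac nq-1}\osc_{B_{2r}(x)}h$. Consequently,
\begin{equation}\label{key}
\int\limits_{B_r(x)}|b|\,|\nabla h|\,dy\le Cr^{n-1}[b]_{x,r}\osc_{B_{2r}(x)}h .
\end{equation}
\end{theorem}

{\bf Proof.} We may assume that $r=1$, $|h|\le1$ and $A=I$ outside $B_2$. Suppose that
$\|\nabla h\|_{L^p(B_\rho)}\le C$ for some $p\ge2$ and $\rho>1$. For $p=2$ and $\rho=3/2$ this is
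the Caccioppoli inequality. Let $\zeta\in C_0^\infty(B_\rho)$ equal $1$ on $B_{\rho'}$, where
$1<\rho'<\rho$. The function $\psi=\dv(\zeta A\nabla h)=\nabla\zeta\cdot A\nabla h$ is bounded in
$L^p$, has compact support and has zero mean. Hence $F=\nabla\Delta^{-1}\psi$ is bounded in
$L^2\cap L^{\bar s}(\mathbb R^n)$ for every finite $\bar s>2$ with $1/\bar s>1/p-1/n$.

We apply Lemma \ref{Lglob} to
$$
E=\nabla(\zeta h),\qquad J=\zeta A\nabla h-F,\qquad e=-hA\nabla\zeta-F .
$$
It bounds $\nabla h$ in $L^{s,\infty}(B_{\rho'})$ for every $s\in(2,q]$ with $1/s>1/p-1/n$. After
finitely many such steps we reach $s=q$. Estimate (\ref{key}) follows by the Hardy--Littlewood
rearrangement inequality.\hfill$\square$

\subsection{Estimates for the Green function}

Until Subsection \ref{two} we assume that $n\ge3$. Let $B_{2R}=B_{2R}(x^0)$ be the ball from Theorem
\ref{T2}. We redefine $A=I$ and $b=0$ outside this ball.

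The quantity $|B_r|^{1/\alpha_\nu}[b]_{x,r}$ is the norm of $b$ in $L^{\alpha_\nu,1}(B_r(x))$, so it
increases with the ball. It follows that $r[b]_{x,r}\le C\int_r^{2r}[b]_{x,t}\,dt$, and that
$[b]_{x,t}\le(2R/t)^{n/\alpha_\nu}[b]_{x^0,2R}$ for all $x$ and $t$. Since $n/\alpha_\nu>1$, we
obtain
\begin{equation}\label{dyad}
\sum_{j\in\mathbb Z}2^jr\,[b]_{x,2^jr}\le C\int\limits_0^\infty[b]_{x,t}\,dt
\le C\varkappa(4R)\le C\delta,\qquad x\in\mathbb R^n,\ r>0.
\end{equation}

Let $G(x,y)$ be the Green function of ${\cal L}_0$ in $\mathbb R^n$. By \cite{LSW} (see also
\cite{GW}),
\begin{equation}\label{G}
C^{-1}|x-y|^{2-n}\le G(x,y)\le C|x-y|^{2-n}.
\end{equation}
For a finite signed measure $\mu$ put $G\mu=\int G(\cdot,y)\,d\mu(y)$. We use the following standard
facts. The potential $G\mu$ belongs to $W^{1,1}_{\rm loc}$, may be differentiated under the integral
sign, and satisfies ${\cal L}_0G\mu=\mu$. If $G|\mu|$ is bounded then $G\mu\in W^{1,2}_{\rm loc}$.
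If $z\in W^{1,2}(\mathbb R^n)$ has compact support and ${\cal L}_0z=\mu$, then $z=G\mu$.

\begin{lemma}\label{LG}
For all $x\ne y$,
$$
\int|b(z)|\,|\nabla_zG(z,y)|\,dz\le C\delta,\qquad
\int G(x,z)\,|b(z)|\,|\nabla_zG(z,y)|\,dz\le C\delta\,G(x,y).
$$
\end{lemma}

{\bf Proof.} Cover the annulus $t\le|z-y|\le2t$ by a bounded number of balls of radius $t/4$
centered in it. They lie in $B_{4t}(y)$, and in the doubled balls $G(\cdot,y)$ is a solution of
${\cal L}_0h=0$ bounded by $Ct^{2-n}$. By (\ref{key}), the annulus contributes at most
$Ct[b]_{y,4t}$ to the first integral. The first estimate follows from (\ref{dyad}).

Let $d=|x-y|$. For $|z-x|\ge d/4$ we have $G(x,z)\le CG(x,y)$, and the first estimate applies. The
remaining region is the union of the annuli $t/2\le|z-x|<t$ with $t=2^{-j}d/4$, $j\ge0$. In
$B_{2t}(x)$ the function $G(\cdot,y)$ is a solution of ${\cal L}_0h=0$ bounded by $Cd^{2-n}$. By
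(\ref{key}), such an annulus contributes at most
$$
Ct^{2-n}\cdot t^{n-1}[b]_{x,t}\,d^{2-n}\le Ct[b]_{x,t}\,G(x,y).
$$
It remains to use (\ref{dyad}) once more.\hfill$\square$\medskip

Define $T\mu=b\cdot\nabla G\mu$, so that ${\cal L}G\mu=(I+T)\mu$. We fix $\delta$ such that
$C\delta\le1/3$ in Lemma \ref{LG}. Then
$$
\|T\mu\|_{L^1}\le\tfrac13|\mu|(\mathbb R^n),\qquad G|T\mu|\le\tfrac13G|\mu| .
$$
Hence $I+T$ is invertible on finite measures, and the Neumann series gives
\begin{equation}\label{two-sided}
G|(I+T)^{-1}\mu|\le\tfrac32G|\mu|;\qquad
G(I+T)^{-1}\mu\ge\tfrac12G\mu\quad\mbox{if }\mu\ge0 .
\end{equation}
In other words, the Green operator of ${\cal L}$ is comparable with that of the Laplacian.

\subsection{Weak maximum principle}

\begin{lemma}\label{Lw}
Let $B$ be a ball, $w\in W^{1,2}_{\rm loc}(B)$, and $b\cdot\nabla w,\ f\in L^1_{\rm loc}(B)$.
Suppose that ${\cal L}w\ge f$ in $B$, that $f=0$ a.e.\ on $\{w<0\}$, and that $w\ge0$ outside a
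compact subset of $B$. Then $w\ge0$ in $B$.
\end{lemma}

{\bf Proof.} By mollification, the inequality ${\cal L}w\ge f$ can be tested with any bounded
non-negative function in $W^{1,2}$ with compact support. Take $\varphi\,\theta_\varepsilon(w)$,
where $0\le\varphi\in C_0^\infty(B)$ and $\theta_\varepsilon(t)=\min\{1,(-t)_+/\varepsilon\}$. The
term containing $\theta_\varepsilon'$ is non-positive. Dropping it and letting $\varepsilon\to0$, we
see that $z=\min\{w,0\}$, extended by zero, is a compactly supported supersolution in $\mathbb R^n$.

Thus $\mu={\cal L}z\ge0$ and $\mu_0={\cal L}_0z=\mu-b\cdot\nabla z$ are finite measures. We have
$z=G\mu_0$, and therefore $\mu=(I+T)\mu_0$. By (\ref{two-sided}), $z\ge\frac12G\mu\ge0$.
\hfill$\square$

\subsection{Proof of Theorem \protect\ref{T2} for $n\ge3$}

{\it The weak Harnack inequality.} Let $u\ge0$ be a supersolution in a ball
$B_{2M\rho}(x)\subset B_{2R}$, where $M=M(n,\nu)$ will be chosen in a moment. Take $\lambda>0$ such
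that the set ${\cal E}=\{u\ge\lambda\}\cap B_\rho(x)$ has positive measure, and put
$\phi=G(I+T)^{-1}\chi_{\cal E}$. By (\ref{G}) and (\ref{two-sided}),
$$
\phi\le C_1|{\cal E}|^{2/n}\ \mbox{ in }\mathbb R^n,\qquad
\phi\ge2c|{\cal E}|\rho^{2-n}\ \mbox{ in }B_\rho(x),
$$
and $\phi\le c|{\cal E}|\rho^{2-n}$ outside $B_{M\rho}(x)$ if $M$ is large. Also
$\phi\in W^{1,2}_{\rm loc}$, $b\cdot\nabla\phi\in L^1$ and ${\cal L}\phi=\chi_{\cal E}$. The
function
$$
w=u-\frac{\lambda}{C_1|{\cal E}|^{2/n}}\big(\phi-c|{\cal E}|\rho^{2-n}\big)
$$
is non-negative on ${\cal E}$ and outside $B_{M\rho}(x)$. Lemma \ref{Lw} gives $w\ge0$, whence
$$
\inf_{B_\rho(x)}u\ge\frac c{C_1}\,\lambda\,\big(\rho^{-n}|{\cal E}|\big)^{\frac{n-2}n}.
$$
This bounds the distribution function of $u$. Since $n/(n-2)>1$, integration in $\lambda$ yields
\begin{equation}\label{wHloc}
\frac1{|B_\rho|}\int\limits_{B_\rho(x)}u\,dy\le C_2\inf_{B_\rho(x)}u .
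\end{equation}
Using chains of overlapping balls of radius $\rho=R/(4M)$, we obtain the same inequality, with
another constant, for the ball $B_{3R/2}$. This implies (\ref{wH}). The strong maximum principle
follows because $\Omega$ is connected.\medskip

{\it Local boundedness.} Let $u$ be a solution in $B_{2R}$, and let $B$ be a ball with
$\overline B\subset B_{2R}$. For this step we replace $b$ by $b\chi_B$, which preserves the bounds
for $T$. Put $f=b\cdot\nabla u\in L^1$. Then $u=h-Gf$ in $B$, where $h\in W^{1,2}_{\rm loc}(B)$ is a
locally bounded solution of ${\cal L}_0h=0$. Indeed, this is the usual representation formula if $G$
is replaced by the Dirichlet Green function $G_B$ of $B$, and the functions $(G-G_B)(\cdot,y)$ are
weak solutions in $B$ which are locally bounded uniformly in $y\in B$.

We have $b\cdot\nabla h=(I+T)f\in L^1$, so $|Gf|\le\frac32G|b\cdot\nabla h|$ by (\ref{two-sided}).
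Let $B_{3d}(x)\subset B$. Splitting $B_d(x)$ into dyadic annuli and using (\ref{key}) and
(\ref{dyad}), we get
$$
G|b\cdot\nabla h|(x)\le C\delta\sup_{B_{2d}(x)}|h|+Cd^{2-n}\|b\cdot\nabla h\|_{L^1}.
$$
Therefore $u$ is locally bounded.\medskip

{\it Continuity and the Harnack inequality.} Now we can apply (\ref{wHloc}) to
$\sup_{B_{2M\rho}(x)}u-u$. With $\theta=1-1/C_2$ this gives
$$
\sup_{B_\rho(x)}u\le\theta\sup_{B_{2M\rho}(x)}u+\frac{1-\theta}{|B_\rho|}\int\limits_{B_\rho(x)}u\,dy .
$$
Adding the same inequality for $-u$, we obtain $\osc_{B_\rho(x)}u\le\theta\osc_{B_{2M\rho}(x)}u$,
and so $u$ is locally H\"older continuous. If $u\ge0$, we also obtain
$$
\sup_{B_t}u\le\theta\sup_{B_s}u+\frac C{(s-t)^n}\int\limits_{B_{3R/2}}u\,dy,\qquad R\le t<s\le\frac{3R}2 .
$$
By the standard iteration lemma \cite[Lemma 6.1]{Gi}, $\sup_{B_R}u\le CR^{-n}\int_{B_{3R/2}}u\,dy$.
Together with the weak Harnack inequality in $B_{3R/2}$, this completes the proof.\hfill$\square$

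\subsection{The two-dimensional case}\label{two}

For $n=2$ we add a variable $x_3$ and regard $u$ as a (super)solution in $\Omega\times\mathbb R$,
with the matrix ${\rm diag}(A,1)$ and the drift $(b,0)$. The constant $\nu$ does not change. A
three-dimensional ball occupies a fixed portion of the circumscribed cylinder, so $\varkappa$
increases at most by a constant factor. Thus Theorem \ref{T2} for $n=2$ follows from the case $n=3$.

\section{Counterexamples}

\subsection{The elementary cell}

It is convenient to construct the gradient $E$ and the flux $J$ first, and the matrix afterwards.
Let the vectors $E,J$ satisfy $E+J\ne0$ and
\begin{equation}\label{cone}
|E-J|\le k|E+J|,\quad\mbox{or, equivalently,}\quad |E|^2+|J|^2\le(\nu+\nu^{-1})\,E\cdot J .
\end{equation}
Put $\xi=E+J$, $\xi'=E-J$ and
\begin{equation}\label{matrix}
\Lambda=\frac{\xi\otimes\xi'+\xi'\otimes\xi-(\xi\cdot\xi')I}{|\xi|^2},\qquad
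{\cal A}(E,J)=(I-\Lambda)(I+\Lambda)^{-1}.
\end{equation}
The matrix $\Lambda$ is symmetric, $\Lambda\xi=\xi'$, and $\|\Lambda\|=|\xi'|/|\xi|\le k$. Hence
${\cal A}(E,J)$ is symmetric, satisfies (\ref{ell}) and maps $E$ to $J$. It depends smoothly on
$(E,J)$.

\begin{lemma}\label{Lcell}
Let $\Theta$ satisfy (\ref{div}). For every $N\ge1$ there are functions $\phi$, $g\ge0$ and a
divergence free field $F$, all of class $C_0^\infty(B_1)$, such that $E=e_1+\nabla\phi$ and
$J=e_1+F$ satisfy
\begin{gather}
|E-J|<k|E+J|\quad\mbox{in }\mathbb R^n,\label{c1}\\
|\{g>t\}|\le3^{-n}|B_1|\,|\{\Theta>t\}|\quad\mbox{for }t>0,\label{c2}\\
\int g|E|\,dx\ge N.\label{c3}
\end{gather}
If $\Theta(s)\ge cs^{-1/\beta}$ with $1<\beta<\alpha_\nu$, one can ensure that $|E|\le CN^C$, where
$C$ is independent of $N$.
\end{lemma}

{\bf Proof.} We start in the plane. By (\ref{div}),
$\int_{|y|<1}\Theta(|y|^2)|y|^{\nu-1}dy=\infty$. Given $N'$, we can therefore find
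$\rho\in(0,1/4)$ and a smooth function $g_0$, supported in $\{\rho<|y|<1\}$, such that
$$
0\le g_0(y)\le\Theta(|y|^2),\qquad \int g_0(y)|y|^{\nu-1}dy\ge N' .
$$
Take $\tau_0\in(0,1-\nu)$ with $\rho^{1-\nu-\tau_0}\ge1/2$. Choose $\tau\in C_0^\infty(\rho/2,1)$
such that $0\le\tau\le\tau_0$ and $\tau=\tau_0$ on $[\rho,1/2]$, and put
$$
m(y)=\exp\int\limits_{|y|}^\infty\frac{\tau(t)}t\,dt .
$$
Then $1\le m\le2/\rho$, and $m\ge\frac14|y|^{\nu-1}$ on the support of $g_0$. A direct computation
shows that the fields
$$
E_0=\nabla(y_1m),\qquad J_0=\big(D_2(y_2m),-D_1(y_2m)\big)
$$
satisfy, with $\tau=\tau(|y|)$,
\begin{equation}\label{E0}
E_0+J_0=(2-\tau)m\,e_1,\qquad |E_0-J_0|=\tau m,\qquad \nu m\le|E_0|\le m .
\end{equation}

The functions $V=y_1(m-1)$, $W=y_2(m-1)$ and $g_0$ have compact support in the unit disc. We extend
them from the square $(-1,1)^2$ periodically, and do the same with $m$, $\tau$, $E_0$, $J_0$. Let
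$\zeta\in C_0^\infty(B_1)$, $0\le\zeta\le1$, $\zeta=1$ on $B_{1/2}$. For small $\eta>0$ and
$y=(x_1,x_2)/\eta$ we set
$$
\phi=\eta\,\zeta(x)V(y),\qquad \psi=\eta\,\zeta(x)W(y),\qquad F=(D_2\psi,-D_1\psi,0,\dots,0).
$$
Then $\dv F=0$ and, uniformly in $x$,
$$
E=(1-\zeta)e_1+\zeta E_0(y)+O(\eta),\qquad J=(1-\zeta)e_1+\zeta J_0(y)+O(\eta).
$$
By (\ref{E0}),
$$
k|E+J|-|E-J|=2k(1-\zeta)+\zeta m\big(k(2-\tau)-\tau\big)+O(\eta).
$$
The inequality $\tau_0<1-\nu$ means that $k(2-\tau_0)>\tau_0$. So for small $\eta$ we have
(\ref{c1}), and also $|E|\le3/\rho$ everywhere and $|E|\ge\nu m/2$ in $B_{1/2}$.

Fix $a=a(n)>0$ such that the cube $Q=(-a,a)^n$ lies in $B_{1/2}$ and $|Q|\le3^{-n}|B_1|$. Let
$\zeta_0\in C_0^\infty(Q)$, $0\le\zeta_0\le1$, $\zeta_0=1$ on $\frac12Q$, and put
$g=\zeta_0(x)g_0(y)$. We choose $\eta$ so that $a/\eta$ is an even integer. Then $Q$ and $\frac12Q$
consist of whole periods. Since $|\{y\in(-1,1)^2:g_0>t\}|\le\pi|\{\Theta>t\}|$, we get (\ref{c2}).
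Moreover, $\int g|E|\,dx\ge c(n,\nu)N'$, which gives (\ref{c3}) for $N'=N/c(n,\nu)$.

Finally, if $\Theta(s)\ge cs^{-1/\beta}$, we take $g_0=c|y|^{-2/\beta}$ for $2\rho\le|y|\le1/2$. For
small $\rho$ the integral of $g_0|y|^{\nu-1}$ is then at least $c'\rho^{1+\nu-2/\beta}$. The
exponent is negative, so $1/\rho$ can be bounded by $CN^C$.\hfill$\square$

\subsection{Approximation by solutions}

\begin{lemma}\label{Lapp}
Let $\Theta$ and $\omega$ be as in Theorem \ref{T3}. Let $U\in W^{1,2}(\Omega)$ and
$\Delta U\in L^1(\Omega)$. Suppose that $U$ is smooth and has no critical points in a bounded open
set $D\subset\Omega$, and that $\Delta U=0$ a.e.\ outside $D$. Let $\varepsilon$ be a positive
continuous function on $D$. Then there are an operator (\ref{L}) satisfying (\ref{ell}) and
(\ref{maj}), and a solution $u$ in $\Omega$, such that $|u-U|\le\varepsilon$ in $D$. The functions
$A$, $b$, $u$ are smooth in $D$ and equal $I$, $0$, $U$ outside $D$.
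\end{lemma}

{\bf Proof.} {\it The covering.} Let $d(x)={\rm dist}(x,\partial D)$,
$D_j=\{x\in D:2^{-j-1}<d(x)\le2^{-j}\}$ and $\widetilde D_j=D_{j-1}\cup D_j\cup D_{j+1}$. For each
non-empty $D_j$ we take $\phi_j,F_j,g_j,E_j,J_j$ from Lemma \ref{Lcell} with
\begin{equation}\label{Nj}
N=N_j=2\cdot4^n(1+|B_1|)\Big(1+\sup_{D_j}\frac{|\Delta U|}{|\nabla U|}\Big).
\end{equation}
All these cells are now fixed. The numbers $\ell_j\in(0,1]$ will be chosen small afterwards, and
$C_j$ denotes constants which do not depend on this choice.

Let $\ell$ be a positive function on $D$ with Lipschitz constant $1/100$ such that $\ell\le d/100$
in $D$ and $\ell\le\ell_j$ in $\widetilde D_j$ for all $j$. Take a maximal family of disjoint balls
$B^i=B_{r_i}(x_i)$ with $r_i=\ell(x_i)$. The balls $3B^i$ cover $D$. The balls $4B^i$ form a locally
finite family in $D$ with bounded overlap, and $4B^i\subset\widetilde D_j$ if $x_i\in D_j$. Let
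$0\le\zeta_i\in C_0^\infty(4B^i)$ be a partition of unity in $D$.\medskip

{\it The solution and the flux.} Let $x_i\in D_j$. Write $\nabla U(x_i)=p_iO_ie_1$, where $p_i>0$
and $O_i$ is an orthogonal matrix. With $y=O_i^{-1}(x-x_i)/r_i$ we define
$$
\phi^i=r_ip_i\,\phi_j(y),\qquad F^i=p_iO_iF_j(y),\qquad f^i=c_ip_i\,g_j(y)|E_j(y)| ,
$$
where the constant $c_i$ is determined by $\int f^i\,dx=\int\zeta_i\Delta U\,dx$. These functions
belong to $C_0^\infty(B^i)$, since $E_j\ne0$ by (\ref{c1}). If $\ell_j$ is small, then
$|\Delta U|\le|\Delta U(x_i)|+p_i$ in $4B^i$. So (\ref{c3}) and (\ref{Nj}) give $|c_i|\le1/2$.

The Bogovskii formula \cite{Bog} provides a field $Z^i\in C_0^\infty(4B^i)$ such that
$$
\dv Z^i=f^i-\zeta_i\Delta U,\qquad |Z^i|\le Cr_i\sup|f^i-\zeta_i\Delta U|\le C_jr_i .
$$
We put
$$
u=U+\sum_i\phi^i,\qquad {\bf J}=\nabla U+\sum_iF^i+\sum_iZ^i,\qquad f=\sum_if^i .
$$
In the ball $B^i$ we have
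$$
|\nabla u-p_iO_iE_j(y)|+|{\bf J}-p_iO_iJ_j(y)|\le C_j\ell_j .
$$
At the points of $D_j$ outside all the balls, $\nabla u=\nabla U$ and
$|{\bf J}-\nabla U|\le C_j\ell_j$. Recall that $|\nabla U|$ is bounded away from zero in
$\widetilde D_j$ and that (\ref{c1}) is strict. Hence for sufficiently small $\ell_j$
\begin{equation}\label{adm}
|\nabla u-{\bf J}|<k|\nabla u+{\bf J}|\ \mbox{ in }D,\qquad
\tfrac12p_i|E_j(y)|\le|\nabla u|\le2p_i|E_j(y)|\ \mbox{ in }B^i.
\end{equation}
Decreasing $\ell_j$ further, we arrange that $|u-U|\le\varepsilon$, $|Z^i|\le1$,
$|\nabla U|\ge p_i/2$ in $B^i$, and
\begin{equation}\label{om}
\max g_j\le\omega(\ell_j).
\end{equation}
In $D$ we define
$$
A={\cal A}(\nabla u,{\bf J}),\qquad b=f\,\frac{\nabla u}{|\nabla u|^2},
$$
and we put $A=I$, $b=0$ elsewhere. Then (\ref{ell}) holds.\medskip

{\it The equation.} Since $\dv F_j=0$, we have $\int_{B_1}E_j\cdot J_j\,dy=|B_1|$. By (\ref{cone}),
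the norms of $E_j$ and $J_j$ in $L^2(B_1)$ are bounded independently of $j$. Consequently
$$
\sum_i\big(\|\nabla\phi^i\|_2^2+\|F^i\|_2^2\big)\le C\sum_ip_i^2|B^i|\le C\|\nabla U\|_2^2 .
$$
Thus $u-U\in W^{1,2}_0(D)$, and $\sum F^i$ is divergence free in $\mathbb R^n$. Each $f^i$ has
constant sign, so $\sum\|f^i\|_1\le\|\Delta U\|_1$. The series $\sum Z^i$ converges in $L^1$.
Therefore, in the whole of $\Omega$,
$$
\dv(A\nabla u)=\dv{\bf J}=\Delta U+\sum_i(f^i-\zeta_i\Delta U)=f=b\cdot\nabla u\in L^1(\Omega).
$$

{\it The size of the drift.} The drift vanishes outside the balls $B^i$, and $|b|\le g_j(y)$ in
$B^i$ by (\ref{adm}). Fix a ball $B_r(x)$ with $r\le1$, and let $t\ge\omega(r)$. If $r_i>r$, then
$|b|\le\omega(\ell_j)\le t$ in $B^i$ by (\ref{om}). The balls with $r_i\le r$ which meet $B_r(x)$
are disjoint and lie in $B_{3r}(x)$. So (\ref{c2}) gives
$$
|\{|b|>t\}\cap B_r(x)|\le3^{-n}|B_{3r}|\,|\{\Theta>t\}|=|B_r|\,|\{\Theta>t\}| .
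$$
For $t=\max\{\Theta(s),\omega(r)\}$ the right-hand side is at most $s|B_r|$. This proves
(\ref{maj}).\hfill$\square$\medskip

{\bf Proof of Theorem \ref{T3}.} Let $\Omega=\mathbb R^n$ and $D=\{1<|x|<2\}$. Let $U$ be the smooth
radial function which equals $1$ in $B_1$, vanishes outside $B_2$, and has radial derivative
$-c\exp\big(-\frac1{(|x|-1)(2-|x|)}\big)$ in $D$. Lemma \ref{Lapp} with
$\varepsilon=\frac12\min\{U,1-U\}$ gives a continuous solution such that $0\le u\le1$, $u=1$ in
$B_1$ and $u=0$ outside $B_2$.

For this $U$ we have $N_j\le C4^j$, while $\sup_{D_j}|\nabla U|$ decays faster than any power of
$2^{-j}$. In case (a), $|E_j|\le CN_j^C$, and therefore
\begin{equation}\label{C1}
\sup|E_j|\cdot\sup_{D_j}|\nabla U|\to0\quad\mbox{as }j\to\infty .
\end{equation}
By (\ref{adm}), $\nabla u(x)\to0$ as $x\to\partial D$. Hence $u\in C^1(\mathbb R^n)$.

In case (b) the assumption of (a) holds with any $\nu'\in[\nu,1)$ in place of $\nu$. We construct
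the $j$-th cell with a constant $\nu_j\ge\nu$, where $\nu_j$ increases to $1$ so slowly that
(\ref{C1}) remains true. The proof of Lemma \ref{Lapp} then gives the first inequality in
(\ref{adm}) on $D_j$ with $(1-\nu_{j-1})/(1+\nu_{j-1})$ in place of $k$. By (\ref{matrix}),
$A(x)\to I$ as $x\to\partial D$, so $A$ is continuous.

To get an unbounded solution, we apply Lemma \ref{Lapp} with $\Omega=B_{1/4}$,
$D=\Omega\setminus\{0\}$, $U=\log\log(1/|x|)$ and $\varepsilon=1$.\hfill$\square$

\subsection{Necessity of the Dini condition}

\begin{lemma}\label{LDini}
Let $\alpha$ and $\sigma$ be as in Theorem \ref{T1}, and let $\int_0^1\sigma(t)t^{-1}dt=\infty$.
Then there is a drift satisfying (\ref{morrey}) for which the equation $-\Delta u+b\cdot\nabla u=0$
has a continuous solution $u\ge0$, $u\not\equiv0$, vanishing at an interior point.
\end{lemma}

{\bf Proof.} Let first $n=2$. Take a self-similar Cantor set ${\cal K}\ni0$ on the $x_1$-axis of
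dimension $\gamma_0\in(0,2-\alpha)$, and put $d(x)={\rm dist}(x,{\cal K})$. For $t\le r$ we have
$|\{d<t\}\cap B_r(x)|\le Cr^{\gamma_0}t^{2-\gamma_0}$. Also
$\sigma(d)/d\le\sigma(r)\max\{1/d,1/r\}$. It follows that a drift in $B_1$ satisfies (\ref{morrey})
whenever $|b|\le2c\,\sigma(d)/d$ with a sufficiently small $c>0$.

Let $h$ be the Green function of $\mathbb R^2\setminus{\cal K}$ with pole at infinity, extended by
zero to ${\cal K}$. The set ${\cal K}$ satisfies the capacity density condition, so $h$ is H\"older
continuous, see \cite[Chapter 6]{HKM}. After multiplying $h$ by a constant, we have $h\le d^\gamma$
in $B_1$ for some $\gamma>0$. Moreover, $h\in W^{1,2}_{\rm loc}$, and $|\nabla h|\le2h/d$ because
$h$ is positive and harmonic off ${\cal K}$. Define $\Phi$ on $[0,1]$ by
$$
\Phi(0)=0,\qquad \Phi'(t)=\exp\Big(-c\int\limits_t^1\frac{\sigma(s^{1/\gamma})}s\,ds\Big),
$$
and put, in $B_1$,
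$$
u=\Phi(h),\qquad b=\frac{\Phi''(h)}{\Phi'(h)}\,\nabla h .
$$
Then $|b|\le2c\,\sigma(d)/d$, and $u$ vanishes exactly on ${\cal K}\cap B_1$.

Since the Dini integral diverges, $\Phi'(0)=0$. Therefore, for $\varphi\in C_0^\infty(B_1)$ and
$t>0$, the function $\varphi\,(\Phi'(h)-t)_+$ has compact support in $B_1\setminus{\cal K}$. Testing
$\Delta h=0$ with it, we get
$$
\int(\Phi'(h)-t)_+\nabla h\cdot\nabla\varphi\,dx
+\int\limits_{\{\Phi'(h)>t\}}\varphi\,\Phi''(h)|\nabla h|^2dx=0 .
$$
Let $t\to0$. By monotone convergence $b\cdot\nabla u=\Phi''(h)|\nabla h|^2$ is locally integrable,
and $u$ is a solution in $B_1$. For $n\ge3$ we regard $u$ and $b$ as functions of $n$ variables and
decrease $c$.\hfill$\square$\medskip

{\bf Proof of Theorem \ref{T1}.} Suppose that (iii) holds. Then $\alpha'<q$, and the H\"older
inequality gives $[b]_{x,t}\le C\sigma(t)/t$. Thus $b\in K^\nu_{n,1}$, and Theorem \ref{T2} implies
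(i) and (ii).

If $\alpha\le\alpha_\nu$, we apply Theorem \ref{T3} with
$$
\Theta(s)=\frac{c\,s^{-1/\alpha_\nu}}{\log(e^2/s)},\qquad \omega(r)=\frac{\sigma(r)}{2r}.
$$
These functions satisfy (\ref{div}), and $\|\Theta\|_{L^\alpha(0,1)}\le\sigma(1)/2\le\omega(r)$ for
small $c$. So (\ref{maj}) implies (\ref{morrey}). If the Dini integral diverges, we apply Lemma
\ref{LDini}. In either case we obtain a non-trivial continuous non-negative solution with an
interior zero, and both (i) and (ii) fail.\hfill$\square$

\begin{rem}
If $\alpha<\alpha_\nu$, one can take $\Theta(s)=cs^{-1/\beta}$ with $\alpha<\beta<\alpha_\nu$ in
this proof. The counterexample is then of class $C^1$.
\end{rem}

\section{Application to nonlinear operators}

Consider the operator
$$
{\cal Q}u=-\dv{\bf a}(x,\nabla u)+a_0(x,\nabla u)
$$
with Carath\'eodory functions ${\bf a}$ and $a_0$, where ${\bf a}(\cdot,0)\in L^2_{\rm loc}$. We
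assume that for a.e.\ $x$ and all $\xi_1,\xi_2$ the vectors $E=\xi_2-\xi_1$ and
$J={\bf a}(x,\xi_2)-{\bf a}(x,\xi_1)$ satisfy (\ref{cone}), and that
$$
|a_0(x,\xi_2)-a_0(x,\xi_1)|\le b_0(x)|\xi_2-\xi_1| .
$$
The first assumption holds with some $\nu$ whenever ${\bf a}$ is uniformly Lipschitz and strongly
monotone in $\xi$. In particular, non-symmetric linear operators are included. No regularity in $x$
is required.

\begin{theorem}\label{T4}
Let $b_0\in K^\nu_{n,1}$. Let $u_1,u_2\in W^{1,2}_{\rm loc}(\Omega)$ and
$a_0(\cdot,\nabla u_i)\in L^1_{\rm loc}(\Omega)$, $i=1,2$. If $u_1\le u_2$ and
${\cal Q}u_1\le{\cal Q}u_2$ in $\Omega$, then either $u_1\equiv u_2$, or $u_2-u_1$ is locally bounded
away from zero.
\end{theorem}

{\bf Proof.} Let $w=u_2-u_1$. At the points where $\nabla w\ne0$ we put
$$
A={\cal A}\big(\nabla w,\,{\bf a}(x,\nabla u_2)-{\bf a}(x,\nabla u_1)\big),\qquad
b=\big(a_0(x,\nabla u_2)-a_0(x,\nabla u_1)\big)\frac{\nabla w}{|\nabla w|^2},
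$$
and elsewhere $A=I$, $b=0$. Then (\ref{ell}) holds, $|b|\le b_0$, and $w$ is a non-negative
supersolution for the operator (\ref{L}). It remains to apply Theorem \ref{T2}.\hfill$\square$

\end{document}
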